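# Smooth division by a holomorphic matrix via the Dolbeault lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson proved that a smooth column φ is divisible by a generically surjective holomorphic matrix f if all its antiholomorphic derivatives annihilate the residue current of f. The known proofs use either integral formulas in twice as many variables or Malgrange's theorem on ideals of differentiable functions. We prove it by the textbook induction for the Dolbeault lemma, with a telescoping series in place of the Cauchy transform. We also prove the converse in maximal codimension, and we derive Andersson's explicit holomorphic division formula from Stokes' theorem and a closed formula for Hefer forms.

## 1. Introduction

### The theorems

Let $X\subset\mathbb C^n$ be open and let $f$ be an $r\times m$ matrix of holomorphic functions on $X$. Assume that the set $Z$ where $f$ is not surjective is nowhere dense. Andersson [4] attached to $f$ a residue current $R^f$, whose construction is given in §4. Write $\bar\partial_j=\partial/\partial\bar z_j$ and $\bar\partial^\alpha=\bar\partial_1^{\alpha_1}\cdots\bar\partial_n^{\alpha_n}$.

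**Theorem 1** ([5, Theorem 1.1]). *Let $\phi\in C^\infty(X,\mathbb C^r)$. If*
$$R^f\,\bar\partial^\alpha\phi=0\qquad\text{for all }\alpha\in\mathbb N^n,$$
*then $\phi=f\psi$ for some $\psi\in C^\infty(X,\mathbb C^m)$. If $\operatorname{codim}Z=m-r+1$, the condition is also necessary.*

The current $R=R^f$ comes with a complex of trivial bundles and holomorphic maps
$$0\to E_N\xrightarrow{f_N}\cdots\xrightarrow{f_2}E_1=\mathbb C^m\xrightarrow{f_1=f}E_0=\mathbb C^r .$$
Put $E=\bigoplus E_k$ and $\mathbf f=\sum f_k$, with $\mathbf f=0$ on $E_0$. We use the usual sign rule: moving a map $E_k\to E_\ell$ past a $q$-form gives a factor $(-1)^{(k-\ell)q}$. Thus $\mathbf f$ anticommutes with $\bar\partial$.

There is also a current $U$ such that
$$(\mathbf f-\bar\partial)U=I-R. \tag{1}$$
Here $U=(U^1,\dots,U^r)$ and $R$ are rows of $E$-valued $(0,*)$-currents, $U\phi=\sum\phi_iU^i$, and $I$ is the identity of $E_0$.

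The other main result of [5] is the following formula. Weights and Hefer forms are defined in §3.

**Theorem 2** (cf. [5, Theorem 6.1]). *Assume (1). For every Hefer form $H$, every smooth weight $g$ at $z$, and every holomorphic $\phi:X\to\mathbb C^r$,*
$$\phi(z)=f(z)\int g\wedge H^1U\phi+\int g\wedge H^0R\phi . \tag{2}$$
*Near the closed unit ball there are explicit choices of $H$ and $g$ for which both integrals are holomorphic in $|z|<1$.*

### Previous proofs

Division by a single holomorphic function goes back to Schwartz [12]. For the sufficiency in Theorem 1, I know of two methods.

1. **Integral formulas.** This method is due to Andersson [3] for $r=1$. It is invoked in [5] for matrices and was extended to general submodules by Andersson and Wulcan [8]. The latest account I know is [6]. One extends $\phi$ almost holomorphically to $\mathbb C^{2n}$ and corrects the extension with the Bochner–Martinelli form there. One checks that the corrected form is smooth in all variables, and inserts it into a version of (2) in $\mathbb C^{2n}$. This needs the whole apparatus of weights and Hefer forms.

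2. **Malgrange's theorem.** A proof by Björk, reported in [5, §7.2], rests on Malgrange's deep formal power series criterion for ideals of smooth functions [10].

Andersson remarks in [5, §7.2] that he knows no proof by successively solving $\bar\partial$-equations, which is how holomorphic $\phi$ is handled.

In [5], [6] and [7], formula (2) is proved by building a current-valued weight for $z\notin Z$ and then extending the identity across $Z$. The Hefer forms in [5] come from a double induction, using Cartan's theorem or an auxiliary division formula.

### What is new

The theorems are Andersson's. The contribution here is in the proofs.

- **Section 2** proves the sufficiency in Theorem 1 by $n$ successive $\bar\partial$-type equations. It uses only identity (1) and elementary facts about the Fourier transform. There are no weights, Hefer forms, integral kernels or extra variables, and neither Cartan's nor Malgrange's theorem is used.
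- **Section 3** proves Theorem 2 at all points at once, using only smooth weights. One iterated integral gives all the Hefer forms. This section is not needed for Theorem 1.

Section 4 constructs $U$ and $R^f$ and proves the necessity in Theorem 1. It follows the ideas of [2], [4], [8] and [11], and is included so that no result about residue currents has to be quoted. The only deep result used in this paper is Hironaka's theorem, on which the definition of $R^f$ already rests.

The ingredients of §2 have classical models. The operator $D$ is Spencer's operator on jets, and the induction is that of Dolbeault and Grothendieck. The cutoffs are chosen as in Borel's lemma. The final regularity step is the familiar argument for a single function; cf. [12], [3]. The new point is that the Dolbeault induction works for infinite jets whose entries all lie in one Sobolev space.

## 2. Smooth division

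We prove the sufficiency in Theorem 1 for any complex and any currents satisfying (1).

Let $W^{-s}$ be the Sobolev space on $\mathbb C^n$ with norm given by $\|a\|^2=\int|\hat a|^2(1+|\xi|^2)^{-s}$. A *jet* on an open set $V$ is a family $v=(v_\alpha)_{\alpha\in\mathbb N^n}$ of $E$-valued $(0,*)$-currents on $V$. Call it *tame* if there is one $s$ such that all coefficients of all the $v_\alpha$ lie in $W^{-s}_{\rm loc}(V)$. No bound on their norms is required.

With $e_j$ the $j$-th unit multi-index, put
$$(D_jv)_\alpha=\bar\partial_jv_\alpha-v_{\alpha+e_j},\qquad D=\sum_j d\bar z_j\wedge D_j,\qquad \nabla=\mathbf f-D .$$
These operators preserve tameness. The $D_j$ commute with each other and, since $\mathbf f$ is holomorphic, with $\mathbf f$. Hence $\nabla^2=0$.

**Lemma 3.** *Let $V'\Subset V$ be polydiscs, let $a$ be a tame jet on $V$, and fix $j$. There is a tame jet $c$ on $V'$ such that $D_jc=a$, and such that $D_kc=0$ for every $k\ne j$ with $D_ka=0$. It contains only differentials that occur in $a$.*

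After a Fourier transform, the equation $D_jc=a$ is a two-term recursion in $\alpha_j$. We solve it forwards at low frequencies and backwards at high frequencies, so that no derivatives are lost.

*Proof.* Treating each coefficient separately, we may assume that $a$ is scalar. Write $V'=V_1'\times\dots\times V_n'$. Choose $\chi=\chi_1(z_1)\cdots\chi_n(z_n)\in C_c^\infty(V)$ with $\chi_k=1$ on $V_k'$. Put $b=\chi a$, so that all $b_\alpha$ lie in one space $W^{-s}$.

Write $\alpha=(l,\beta)$, where $l=\alpha_j$ and $\beta$ lists the other entries. Let $\mu$ be the symbol of $\bar\partial_j$. It depends only on the frequency $\xi_j\in\mathbb C$ dual to $z_j$. Split
$$b_{l,\beta}=b^+_{l,\beta}+b^-_{l,\beta},\qquad \hat b^+_{l,\beta}=\mathbf 1_{\{|\mu|>\rho_l\}}\,\hat b_{l,\beta},$$
where $\rho_l\ge1$ is so large that $\|b^+_{l,\beta}\|\le2^{-l}$ for the finitely many $\beta$ with $|\beta|\le l$. This is possible by dominated convergence. Define
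$$\hat c_{i,\beta}=\sum_{l\ge i}\mu^{\,i-l-1}\,\hat b^+_{l,\beta}-\sum_{l<i}\mu^{\,i-l-1}\,\hat b^-_{l,\beta}. \tag{3}$$
In the first sum, $|\mu^{i-l-1}|\le1$ wherever $\hat b^+_{l,\beta}\neq0$, so the series converges in $W^{-s}$. The second sum is finite, and $\mu^{i-l-1}$ is bounded on $\{|\mu|\le\rho_l\}$. So every $c_{i,\beta}$ lies in $W^{-s}$.

In $\mu\hat c_{i,\beta}-\hat c_{i+1,\beta}$ all terms with $l\ne i$ cancel, leaving
$$\mu\hat c_{i,\beta}-\hat c_{i+1,\beta}=\hat b^+_{i,\beta}+\hat b^-_{i,\beta}=\hat b_{i,\beta}.$$
Thus $D_jc=b$, which equals $a$ on $V'$.

Now let $k\ne j$ and $D_ka=0$. Then $D_kb=(\bar\partial_k\chi)a$ is annihilated by $\theta(z_k)$ for every $\theta\in C_c^\infty(V'_k)$. The Fourier multipliers applied to the $b_{l,\beta}$ in (3) do not depend on $\beta$. So $D_kc$ is given by the same series, convergent in $W^{-s-1}$, with $D_kb$ in place of $b$. These multipliers depend only on $\xi_j$, so they commute with multiplication by $\theta(z_k)$. Hence $\theta(z_k)D_kc=0$ for all such $\theta$, and $D_kc=0$ on $V'$. ∎

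**Proof of sufficiency in Theorem 1.** By a partition of unity, it suffices to find $\psi$ near a given point. Take a polydisc $V\Subset X$ about that point, and put
$$\Phi_\alpha=\bar\partial^\alpha\phi,\qquad v_\alpha=U\Phi_\alpha .$$
The jet $v$ is tame on $V$, because $U$ has coefficients in some $W^{-s}_{\rm loc}(V)$ and each $\Phi_\alpha$ is smooth. Leibniz' rule gives $(Dv)_\alpha=(\bar\partial U)\Phi_\alpha$. By (1) and the hypothesis $R\Phi_\alpha=0$,
$$\nabla v=\Phi. \tag{4}$$

We remove the differentials from $v$ one at a time. Suppose that $v$ is a tame solution of (4) containing only $d\bar z_1,\dots,d\bar z_j$. Initially this holds with $j=n$. Write $v=d\bar z_j\wedge a+a'$, where $a$ and $a'$ contain only $d\bar z_1,\dots,d\bar z_{j-1}$.

For $k>j$, the jet $Dv=\mathbf fv-\Phi$ does not contain $d\bar z_k$. Hence $D_kv=0$, and so $D_ka=0$. Take $c$ from Lemma 3, on a smaller polydisc about our point. Then
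$$v+\nabla c=a'+\mathbf fc-\sum_{i<j}d\bar z_i\wedge D_ic$$
is a tame solution of (4) containing only $d\bar z_1,\dots,d\bar z_{j-1}$.

After $n$ steps we have a tame solution $v$ with no differentials. Comparing degrees in (4) gives $\mathbf fv=\Phi$ and $Dv=0$. Let $\psi$ be the $E_1$-component of $v_0$. The first equation gives $f\psi=\phi$. The second gives $v_\alpha=\bar\partial^\alpha v_0$, so all $\bar\partial^\alpha\psi$ lie in one space $W^{-s}_{\rm loc}$.

For a test function $\chi$, Leibniz' rule now gives $\bar\partial^\alpha(\chi\psi)\in W^{-s}$ for all $\alpha$. The symbol of $\bar\partial_j$ has modulus $|\xi_j|/2$, so $\chi\psi$ lies in every Sobolev space. Thus $\psi$ is smooth. ∎

## 3. The holomorphic division formula

In this section forms are in the variable $\zeta\in X$, and $z\in X$ is a parameter. Put $\eta=\zeta-z$, and let $\delta$ be contraction with $2\pi i\sum\eta_j\,\partial/\partial\zeta_j$. The following definitions are those of [1] and [5].

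A *smooth weight at $z$* is a smooth compactly supported form $g=g_{0,0}+\dots+g_{n,n}$ on $X$ with $(\delta-\bar\partial)g=0$ and $g_{0,0}(z)=1$.

A *Hefer form* is a sum $H=\sum_{\ell\le k}H^\ell_k$ of $\operatorname{Hom}(E_k,E_\ell)$-valued $(k-\ell,0)$-forms, holomorphic in $(\zeta,z)$, such that $H_k^k$ is the identity and
$$\delta H=H\,\mathbf f(\zeta)-\mathbf f(z)\,H. \tag{5}$$
We write $H^\ell=\sum_kH^\ell_k$. Both $g$ and $H$ are even for the sign rule.

**Proof of (2).** First recall the scalar formula $\int g\phi=\phi(z)$ from [1]. For $\zeta\ne z$ put
$$b=\frac{\partial|\eta|^2}{2\pi i|\eta|^2},\qquad B=\frac{b}{(\delta-\bar\partial)b}=\sum_{k=1}^nb\wedge(\bar\partial b)^{k-1}.$$
Then $(\delta-\bar\partial)B=1$, so $\phi g_{n,n}=-d(\phi B\wedge g)_{n,n-1}$. By Stokes' theorem,
$$\int g\phi=\lim_{\varepsilon\to0}\int_{|\eta|=\varepsilon}(\phi B\wedge g)_{n,n-1}.$$
The $k$-th term of $B$ is $O(|\eta|^{1-2k})$, so only $k=n$ contributes to the limit. That term is the Bochner–Martinelli kernel, and the limit is $\phi(z)g_{0,0}(z)=\phi(z)$.

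Now let $w$ be any $E$-valued $(0,*)$-current. Since $\delta w=0$ and $\bar\partial H=0$, equation (5) gives
$$(\delta-\bar\partial)(g\wedge Hw)=g\wedge H(\mathbf f-\bar\partial)w-\mathbf f(z)\,(g\wedge Hw).$$
The $(n,n)$-part of the left side is $\bar\partial$ of a compactly supported current, so its integral is zero. Therefore
$$\int g\wedge H(\mathbf f-\bar\partial)w=\mathbf f(z)\int g\wedge Hw .$$
Take $w=U\phi$. By (1), $(\mathbf f-\bar\partial)w=\phi-R\phi$. Since $H\phi=\phi$, the $E_0$-component of the last identity is (2). ∎

**Explicit choices.** A neighbourhood of the closed unit ball contains a larger ball, so we may assume that $X$ is convex. For $0\le t\le1$ put
$$M(t)=\mathbf f(z+t\eta),\qquad A(t)=\frac1{2\pi i}\sum_jd\zeta_j\otimes(\partial_j\mathbf f)(z+t\eta).$$
Then $A$ is even and $\delta A=\dot M$. Differentiating $\mathbf f^2=0$ and using the sign rule gives $AM=MA$.

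Let $H(t)$ solve $\dot H=HA$ with $H(0)=\mathrm{id}_E$. It is given by the usual Picard series, which is finite here:
$$H(t)=\mathrm{id}_E+\sum_{q=1}^n\ \int_{0<t_1<\dots<t_q<t}A(t_1)\cdots A(t_q)\,dt_1\cdots dt_q. \tag{6}$$
The $q$-th term is a $(q,0)$-form, holomorphic in $(\zeta,z)$, that maps $E_k$ to $E_{k-q}$. The form $Y=\delta H-HM+M(0)H$ vanishes at $t=0$ and satisfies
$$\dot Y=(\delta H)A+H\dot M-HAM-H\dot M+M(0)HA=YA .$$
Hence $Y(1)=0$, which says that $H(1)$ is a Hefer form.

For the weight we take the standard one from [5]. Choose $\chi\in C_c^\infty(X)$ equal to $1$ near the closed unit ball, and for $|z|<1$ put
$$\gamma=\frac{\partial|\zeta|^2}{2\pi i(|\zeta|^2-\bar\zeta\cdot z)},\qquad g=\chi-\bar\partial\chi\wedge\sum_{k=1}^n\gamma\wedge(\bar\partial\gamma)^{k-1}.$$
For $|\zeta|>1$ the form $\gamma$ is smooth and $\delta\gamma=1$. So $\delta-\bar\partial$ maps the sum to $1$, just as for $B$, and $g$ is a smooth weight at $z$.

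With these choices, the integrals in (2) are fixed currents applied to test forms that depend holomorphically on $z$. They are therefore holomorphic. This completes the proof of Theorem 2. ∎

## 4. The current $R^f$ and the converse

### The complex and the forms

Put $p=m-r+1$. Let $S^q$ be the space of homogeneous polynomials of degree $q$ in $y_1,\dots,y_r$, and let $\iota_i$ be contraction with the $i$-th row of $f$. The complex used in [4] and [5] is the Buchsbaum–Rim complex, called Eagon–Northcott there. It has length $N=p$, and
$$E_k=\Lambda^{r+k-1}\mathbb C^m\otimes S^{k-2}\quad(k\ge2),\qquad f_2=\iota_r\cdots\iota_1,\qquad f_k=\iota:=\sum_i\iota_i\frac{\partial}{\partial y_i}\quad(k\ge3).$$

We compute in the exterior algebra generated by $\mathbb C^m$ and the $d\bar z_j$, identifying $\omega\otimes e$ with $\omega\wedge e$. The $\iota_i$ act as antiderivations and anticommute with $\bar\partial$. By the sign rule, $\mathbf f=\iota$ on $E_k$-valued forms for $k\ge3$, and $\mathbf f=(-1)^{r-1}\iota_r\cdots\iota_1$ on $E_2$-valued $1$-forms.

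Fix smooth Hermitian metrics on $E_0$ and $E_1$. On $X\setminus Z$ let $\sigma=(\sigma_1,\dots,\sigma_r)$ be the right inverse of $f$ with range orthogonal to $\ker f$. Then $\iota_i\sigma_j=\delta_{ij}$ and $\iota_i\bar\partial\sigma_j=0$. For $k\ge 2$ put
$$\tau=(-1)^{r-1}\sigma_1\wedge\dots\wedge\sigma_r,\qquad w_k=\tau\wedge\frac{\big(\sum_jy_j\bar\partial\sigma_j\big)^{k-2}}{(k-2)!},$$
and set
$$u_1=\sigma,\qquad u_k=w_k\wedge\bar\partial\sigma\quad(k\ge2),\qquad u=\sum_k u_k.$$
These are the forms of [5, §6]. Other sign or normalisation conventions multiply each $u_k$ by a nonzero constant, which does not affect Theorem 1.

Since $\bar\partial\tau=\sum_j\iota_j\tau\wedge\bar\partial\sigma_j$, we have $\iota w_{k+1}=\bar\partial w_k$. Hence, if $\kappa$ is independent of $y$ and is annihilated by all $\iota_i$,
$$\iota(w_{k+1}\wedge\kappa)=\bar\partial w_k\wedge\kappa. \tag{7}$$
Taking $\kappa=\bar\partial\sigma_i$ gives $\mathbf fu_{k+1}=\bar\partial u_k$ for $k\ge2$. Also $\mathbf fu_2=\bar\partial\sigma$ and $\mathbf fu_1=I$. Thus
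$$(\mathbf f-\bar\partial)u=I\quad\text{on }X\setminus Z. \tag{8}$$

### Extension across $Z$

Let $F$ be the tuple of $r\times r$ minors of $f$, so that $Z=\{F=0\}$. The next lemma and its proof are standard; see [11], [2], [4].

**Lemma 4.** *Let $\omega$ be a $(0,q)$-form that is a polynomial in the entries of $\sigma$ and $\bar\partial\sigma$. Locally on $X$, the currents $|F|^{2\lambda}\omega$ and $\bar\partial|F|^{2\lambda}\wedge\omega$ continue analytically from $\operatorname{Re}\lambda\gg0$ to a half-plane $\operatorname{Re}\lambda>-\varepsilon$. The second vanishes at $\lambda=0$ if $q+1<\operatorname{codim}Z$.*

*Proof.* By Hironaka's theorem [9], after shrinking $X$ there is a proper holomorphic map $\pi:\tilde X\to X$ from a manifold, biholomorphic over $X\setminus Z$, such that locally $\pi^*F=x^aF'$. Here $x^a$ is a monomial in local coordinates and $F'$ is a nowhere vanishing holomorphic tuple.

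We claim that $x^a\pi^*\sigma$ is smooth. Locally, choose a minor whose entry in $F'$ does not vanish. Inverting the corresponding block gives a right inverse $G$ of $\pi^*f$ with $x^aG$ holomorphic. By Cramer's rule, the nonzero entries of $G\pi^*f$ are, up to sign, quotients of minors by the chosen one, so they are holomorphic. The kernel of the holomorphic projection $G\pi^*f$ is therefore a subbundle that equals $\ker\pi^*f$ off $\pi^{-1}Z$. Since $\pi^*\sigma$ is $G$ followed by the orthogonal projection onto the orthogonal complement of this subbundle, the claim follows.

By a partition of unity, the action of $|F|^{2\lambda}\omega$ on a test form is thus a finite sum of integrals
$$J(\lambda)=\int|x^a|^{2\lambda}x^{-b}\,h(x,\lambda)\,dV,$$
where $b$ is a multiple of $a$, and $h$ is a test function in $x$ that is entire in $\lambda$. Integration by parts gives
$$J(\lambda)=\frac{(-1)^{|b|}}{\prod_j\prod_{k=1}^{b_j}(a_j\lambda+k)}\int|x^a|^{2\lambda}\,\frac{\bar x^b}{x^b}\,\partial_{\bar x}^bh\,dV,$$
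which is holomorphic for $\operatorname{Re}\lambda>-\varepsilon$. The second current also continues, since for large $\operatorname{Re}\lambda$ it equals $\bar\partial(|F|^{2\lambda}\omega)-|F|^{2\lambda}\bar\partial\omega$.

Suppose that $q+1<\operatorname{codim}Z$. Each term of a test form for the second current contains a factor $d\bar z_K$ with $|K|=n-q-1>\dim Z$. If $a_j>0$, then $\pi$ maps $\{x_j=0\}$ into $Z$, so the holomorphic form $\pi^*dz_K$ pulls back to zero on this hypersurface. Each of its terms therefore contains $x_j$ or $dx_j$, and $(d\bar x_j/\bar x_j)\wedge\pi^*d\bar z_K$ is smooth. Since
$$\bar\partial|\pi^*F|^{2\lambda}=\lambda|\pi^*F|^{2\lambda}\Big(\sum_ja_j\frac{d\bar x_j}{\bar x_j}+\bar\partial\log|F'|^2\Big),$$
the action of the second current is a sum of terms $\lambda J(\lambda)$. These vanish at $\lambda=0$. ∎

Andersson's currents are
$$U=|F|^{2\lambda}u\,\big|_{\lambda=0},\qquad R^f=\sum_{k=1}^pR_k,\qquad R_k=\bar\partial|F|^{2\lambda}\wedge u_k\,\big|_{\lambda=0}.$$
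By (8), for large $\operatorname{Re}\lambda$,
$$(\mathbf f-\bar\partial)(|F|^{2\lambda}u)=|F|^{2\lambda}I-\bar\partial|F|^{2\lambda}\wedge u .$$
Continuing to $\lambda=0$ gives (1).

### Proof of necessity in Theorem 1

Assume that $\operatorname{codim}Z=p$. Since $\bar\partial^\alpha(f\psi)=f\,\bar\partial^\alpha\psi$, it suffices to show that $R^ffe=0$ for every constant vector $e\in\mathbb C^m$. By Lemma 4, $R_k=0$ for $k<p$, so only $R_p$ remains.

If $p=1$, then $\sigma=f^{-1}$, and $R_1fe=\bar\partial(|F|^{2\lambda}e)|_{\lambda=0}=\bar\partial e=0$.

Let $p\ge2$, and put $\kappa=e-\sigma fe$, a section of $\ker f$ over $X\setminus Z$. We have $w_p\wedge e=w_p\wedge\kappa$, because $\tau\wedge\sigma_i=0$. Also $w_{p+1}\wedge\kappa=0$, because it takes values in $\Lambda^{m+1}\mathbb C^m\otimes S^{p-1}$. So (7) gives $\bar\partial w_p\wedge\kappa=0$, and
$$\bar\partial(w_p\wedge e)=(-1)^rw_p\wedge\bar\partial\kappa=(-1)^{r+1}u_pfe .$$
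Consequently
$$R_pfe=(-1)^r\,\bar\partial\Big(\bar\partial|F|^{2\lambda}\wedge w_p\wedge e\,\big|_{\lambda=0}\Big).$$
The form $w_p\wedge e$ has bidegree $(0,p-2)$, so the current in parentheses vanishes by Lemma 4. This completes the proof of Theorem 1. ∎
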